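\documentclass[aps,prd,11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The renormalized stress-energy tensor of a massive scalar field in
Schwarzschild spacetime through order $m^{-8}$, and the general term of its
expansion. The back reaction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-mass expansion of the stress-energy tensor of a quantized scalar
field with arbitrary curvature coupling in Schwarzschild spacetime is
completed through order $m^{-8}$. This order involves the coefficient
$[a_6]$, which is obtained here without its covariant form. At every order in
$m^{-2}$, the terms quadratic and cubic in the black hole mass are found in
closed form. It follows that the series diverges at almost every radius, for
any mass and coupling of the field. The linearized back reaction problem is
solved, and the Hawking temperature is shown to be independent of the
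coupling to all orders in $m^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

A field obeying $(-\Box+\xi R+m^2)\phi=0$ responds locally to the geometry
when its Compton length is short compared with the curvature radius. Its
renormalized effective action then has the DeWitt-Schwinger expansion
\begin{equation}
W_R=\frac{1}{32\pi^2}\sum_{n\ge1}\frac{(n-1)!}{m^{2n}}
\int d^4x\sqrt g\,[a_{n+2}],
\label{W}
\end{equation}
where $[a_N]$ is the coincidence limit of the $N$th heat kernel coefficient.
We write $T^{(n)}_{ab}$ for the $m^{-2n}$ term of
$T^{ab}=2g^{-1/2}\delta W_R/\delta g_{ab}$.

Frolov and Zel'nikov found $T^{(1)}_{ab}$ for vacuum black holes~\cite{FZ}.
It was later extended to static spherical~\cite{AHS} and
general~\cite{Mat} metrics and evaluated for Kerr-Newman~\cite{BF}.
Matyjasek and Tryniecki obtained $T^{(2)}_{ab}$ in Schwarzschild spacetime,
together with its back reaction~\cite{MT}. The charged case is treated in
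Ref.~\cite{MTZ}. The highest order of which we are aware is reached in
Ref.~\cite{MT2}. There $T^{(3)}_{ab}$ is generated from $[a_5]$ by computer
algebra and displayed for the Bertotti-Robinson metric, and the terms with
$n\ge4$ are described as unknown. The obstacle is the size of the covariant
expressions.

In this paper we avoid those expressions. We obtain $T^{(4)}_{ab}$ in
Schwarzschild spacetime, with $T^{(3)}_{ab}$ as a by-product. We also obtain
the $M^2$ and $M^3$ parts of $T^{(n)}_{ab}$ for every $n$, and use the former
to prove divergence of the series at almost every radius. Terms of low degree
in the curvature are in principle contained in the form factors of covariant
perturbation theory, and factorial growth of the DeWitt-Schwinger series is a
familiar phenomenon~\cite{BV}. The convergence of higher-derivative
corrections to the Schwarzschild metric has recently been studied in
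Ref.~\cite{Liu}.

The calculation rests on the fact that each order is a polynomial in $M/r$.
Its coefficients can be fixed partly at infinity and partly on the horizon,
and at the order considered one sum rule supplies the rest. The calculations
were done by hand. We put $\hbar=c=G=1$ and use the notation
\[
x=2M/r,\qquad f=1-x,\qquad \eta=\xi-\tfrac16,\qquad \lambda=l(l+1),\qquad
(a)_n=\Gamma(a+n)/\Gamma(a).
\]

\section{The stress-energy tensor}

\subsection{Reduction to polynomials}

Let $K(s)$ be the kernel of $e^{s\Box}$ on the Euclidean section, with time
$\tau$. Define functions $P^N_{jk}(x)$ by the small-$s$ expansion of the
coincidence limits
\begin{equation}
\big[(-\partial_\tau^2)^j(-\Delta_{S^2})^kK\big]\sim
\frac{1}{(4\pi s)^2}\sum_N s^{N-j-k}r^{2k-2N}P^N_{jk}(x).
\label{Pdef}
\end{equation}
In particular $P^N_{00}=r^{2N}[a_N]$. The coefficient of $x^i$ will be
denoted $P^N_{jk;i}$.

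Each $P^N_{jk}$ is a polynomial of degree at most $N+j$. To see this, replace
$f$ by $c-x$ and give the unit sphere the curvature $c$. By locality
$P^N_{jk}$ is a polynomial in $c$, $x$ and $1/f$. A constant rescaling of the
metric shows that it is homogeneous of degree $N+j$ in $(c,x)$, and
smoothness at the horizon excludes poles at $f=0$. Since $\partial_\tau$
generates rotations that fix the horizon, we also have
\begin{equation}
P^N_{jk}(1)=0\qquad (j\ge1).
\label{van}
\end{equation}

On a closed manifold, an eigenvalue $E$ of $-\Box+\xi R$ with normalized
eigenfunction $\phi$ varies as
$\delta E=-\int\sqrt g\,\mathcal T^{ab}\delta g_{ab}$. Here $\mathcal T_{ab}$
is the classical stress-energy tensor of $\phi$ with $m^2=-E$. Where the
Ricci tensor vanishes,
\[
\mathcal T_{ab}=\nabla_a\phi\nabla_b\phi
+(\xi-\tfrac14)g_{ab}\Box\phi^2-\xi\nabla_a\nabla_b\phi^2 .
\]
Hence the variation of (\ref{W}) is found by replacing $\phi\phi'$ in this
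expression with $K(s)$ and integrating term by term against $e^{-m^2s}$. The
resulting identities are local, so they apply to Schwarzschild spacetime. Put
\begin{equation}
T^{(n)b}_a=\frac{(n-1)!}{16\pi^2m^{2n}r^{2n+4}}\,
\mathrm{diag}\big(\Theta_t,\Theta_r,\Theta_\theta,\Theta_\theta\big).
\label{Tn}
\end{equation}
With $N=n+2$ and $A=[a_{n+1}]$ we obtain
\begin{align}
\Theta_t&=P^N_{10}/f+r^{2N}\big[(\xi-\tfrac14)\Box A-\tfrac12\xi f'A'\big],
\nonumber\\
\Theta_\theta&=\tfrac12P^N_{01}
+r^{2N}\big[(\xi-\tfrac14)\Box A-\xi fA'/r\big],\label{Theta}\\
\Theta_t+\Theta_r+2\Theta_\theta&=-nP^N_{00}+3\eta\,r^{2N}\Box A .\nonumber
\end{align}
The last line uses
$[\nabla^a\nabla_{a'}K]=\frac12\Box[K]-\partial_s[K]$.

Thus at every order $\Theta_a=C_a+\eta D_a$ is a polynomial of degree at most
$n+2$ in $x$ and is linear in $\eta$. With $q=2n+2+i$, the part that depends
on the coupling is
\begin{equation}
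(D_t,D_r,D_\theta)=\sum_i q\,P^{n+1}_{00;i}\,x^i
\Big(q-1-(q-\tfrac12)x,\;\;\tfrac32x-2,\;\;q-(q+1)x\Big).
\label{D}
\end{equation}

The polynomials with different indices are related. The radial equation is
\[
\Delta(\Delta\psi')'=U\psi,\qquad \Delta=r^2f,\qquad
U=\omega^2r^4+\Delta(\lambda+m^2r^2).
\]
A product $g$ of two solutions obeys the classical third-order
equation~\cite{GD}
\begin{equation}
\big(\Delta(\Delta g')'\big)'=4Ug'+2U'g.
\label{App}
\end{equation}
The diagonal heat kernel of a mode therefore obeys (\ref{App}) with
$m^2\to\partial_s$. Multiply by $(2l+1)\omega^{2j}\lambda^k$, sum over the
modes and insert (\ref{Pdef}). With $Q=2N+i-2k$ and $\sigma=N-j-k-2$, this
gives
\begin{align}
&4(Q-2)\big(P^N_{j+1,k;i}+\sigma P^N_{jk;i}\big)
-(4Q-10)\,\sigma P^N_{jk;i-1}\nonumber\\
&\qquad+4(Q-3)P^N_{j,k+1;i}-(4Q-14)P^N_{j,k+1;i-1}\nonumber\\
&=(Q-3)(Q-4)\big[(Q-2)P^{N-1}_{jk;i}-(2Q-7)P^{N-1}_{jk;i-1}\big]
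+(Q-4)^3P^{N-1}_{jk;i-2}.
\label{rec}
\end{align}

\subsection{Expansion at infinity}

Introduce the isotropic radius by $r=\rho(1+\epsilon)^2$,
$\epsilon=M/2\rho$. Let $p^2=m^2+\omega^2$ and $w=\omega^2/p^2$. At fixed
$\omega$, the substitution $\psi\to(1-\epsilon^2)^{-1/2}\psi$ turns the field
operator into $-\nabla^2+p^2+V$ on flat three-space, where
\begin{align}
V&=p^2(1+\epsilon)^4\Big[1+\frac{4\epsilon w}{(1-\epsilon)^2}\Big]-p^2
-\frac{\epsilon^2}{\rho^2(1-\epsilon^2)^2}\nonumber\\
&=p^2\big[4(1+w)\epsilon+(6+24w)\epsilon^2+(4+68w)\epsilon^3
+(1+128w)\epsilon^4\big]-\frac{\epsilon^2+2\epsilon^4}{\rho^2}
+O(\epsilon^5).
\label{V}
\end{align}
The diagonal Green function is $(1-\epsilon^2)^{-1}$ times the flat one.

For $V=\sum v_a\rho^{-a}$, write the diagonal flat heat kernel as
\[
(4\pi s)^{-3/2}\sum_{S,n}\kappa_S(n)\,(s/\rho^2)^n
\prod_{a\in S}(-sv_a\rho^{-a}),
\]
where $S$ runs over multisets of positive integers. The first two terms of
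the Dyson series, with $\nabla^2\rho^{-a}=a(a-1)\rho^{-a-2}$, give
\begin{align}
\kappa_a(n)&=\frac{n!\,(a-1)_{2n}}{(2n+1)!},\\
\kappa_{ab}(n)&=\frac{2-\delta_{ab}}{(2n+2)!}\sum_{\alpha+\beta+\gamma=n}
\frac{(n-\alpha)!(n-\beta)!(n-\gamma)!}{\alpha!\,\beta!\,\gamma!}
(a-1)_{2\alpha}(b-1)_{2\beta}(a+b+2\alpha+2\beta-1)_{2\gamma}.\nonumber
\end{align}

We also need $\kappa_{111}$, $\kappa_{1111}$, $\kappa_{112}$ and
$\kappa_{114}$, which come from the Coulomb problem. The diagonal radial
kernel for the potential $v_1/\rho+\lambda/\rho^2$ has the form
$(4\pi s)^{-1/2}\sum\zeta_i(n;\lambda)(-sv_1/\rho)^i(s/\rho^2)^n$. The flat
version of (\ref{App}) gives, with $q=i+2n$ and $\zeta_0(0)=1$,
\begin{equation}
4q(i+n-\tfrac12)\zeta_i(n)=(q-1)\big[q(q-2)-4\lambda\big]\zeta_i(n-1)
+(4q-2)\zeta_{i-1}(n).
\label{zeta}
\end{equation}
The Hostler-Pratt formula implies March's relation~\cite{HP}: the
$\rho$-derivative of the diagonal Coulomb kernel in three dimensions is
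$v_1/4\pi\rho^2$ times the $l=0$ radial kernel. Therefore
\begin{equation}
\kappa_{111}(n)=\frac{\zeta_2(n;0)}{2n+3},\qquad
\kappa_{1111}(n)=\frac{\zeta_3(n;0)}{2n+4}.
\end{equation}

The term $v_2/\rho^2$ merely shifts $\lambda$. The Euler-Maclaurin formula
gives
\begin{equation}
\sum_l(2l+1)\partial_\lambda F=\sum_l\partial_lF\sim-\mathcal B[F],
\label{EM}
\end{equation}
where $\mathcal B$ replaces $l^k$ in the Taylor series of $F$ by the
Bernoulli number $B_k$, with $B_1=-\frac12$. For $k=0,\dots,6$,
\[
\mathcal B[\lambda^k]=1,\;-\tfrac13,\;\tfrac2{15},\;-\tfrac8{105},\;
\tfrac8{105},\;-\tfrac{32}{231},\;\tfrac{6112}{15015}.
\]
It follows that $\kappa_{112}(n)=\mathcal B[\zeta_2(n;\lambda)]$.

Finally, let $\delta_ag$ be the first variation of the diagonal radial
Coulomb Green function $g$ under the perturbation $\rho^{-a}$. The change of
variable $\delta\rho\propto1/\rho$ gives
\[
(4\lambda-3)\delta_4g=-3v_1\delta_3g-2p^2\delta_2g-g'/\rho-g/\rho^2 .
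\]
This identity removes $\lambda$ from the varied third-order equation
\[
\big[\partial^3-4(p^2+v_1/\rho)\partial+2v_1/\rho^2\big]\delta_4g
-\big(4\rho^{-4}\partial-8\rho^{-5}\big)g
=4\lambda\rho^{-1}\partial\big(\delta_4g/\rho\big).
\]
Summing over $l$ and extracting the $v_1^2$ term yields, with $q=2n+4$,
\begin{align}
2q(q-1)\kappa_{114}(n)={}&(q-3)(q+1)
\big[(q-1)\kappa_{114}(n-1)+\kappa_{11}(n)\big]+(4q-2)\kappa_{14}(n)
\nonumber\\
&-3(q-1)\kappa_{13}(n)+(q-1)^2\kappa_{112}(n).
\end{align}

In terms of $H_n=\sum_{h=1}^n1/h$ and $O_n=\sum_{h=0}^n1/(2h+1)$, these
formulas give
\begin{gather*}
\kappa_{11}=\frac{n!}{(2n+1)(2n+2)},\qquad
\kappa_{12}=\frac{n!\,O_n}{n+1},\qquad \kappa_{13}=n!\,H_{n+1},\\
\kappa_{14}=n!\,(2n+3)(O_{n+1}-1),\qquad
\kappa_{111}=\frac{n!\,H_{2n+2}}{(2n+3)^2}.
\end{gather*}
The other values needed for $N=5,6$ are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
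N&\kappa_{1111}(N)&\kappa_{112}(N)&\kappa_{22}(N)&\kappa_{114}(N-1)&
\kappa_{24}(N-1)&\kappa_{44}(N-2)\\ \hline
5&\frac{169757}{69300}&\frac{135959}{2310}&\frac{1708024}{17325}&
\frac{45871}{210}&\frac{271736}{525}&\frac{5832}{35}\\
6&\frac{6045799}{480480}&\frac{2261550341}{6756750}&
\frac{947042182}{1576575}&\frac{3475349}{2310}&\frac{64138028}{17325}&
\frac{727078}{525}
\end{array}
\]

We now insert (\ref{V}), integrate over $s$, and collect the terms
proportional to $p^{1-2N}$ at fixed $w$. Relative to $\Gamma(N-\frac12)$, a
term containing $h$ factors $p^2$ from $V$ acquires the factor
$c_h=(N-\frac12)_h$. For $N\ge1$ there is no contribution of order
$\epsilon^0$ or $\epsilon^1$. At orders $\epsilon^2$, $\epsilon^3$ and
$\epsilon^4$ we find, with the argument of $\kappa$ equal to $N$ unless shown,
\begin{align*}
F_2={}&16c_2(1+w)^2\kappa_{11}-c_1(6+24w)\kappa_2+\kappa_4(N-1),\\
F_3={}&-64c_3(1+w)^3\kappa_{111}+4c_2(1+w)(6+24w)\kappa_{12}
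-c_1(4+68w)\kappa_3-4c_1(1+w)\kappa_{14}(N-1),\\
F_4={}&256c_4(1+w)^4\kappa_{1111}-16c_3(1+w)^2(6+24w)\kappa_{112}
+c_2(6+24w)^2\kappa_{22}\\
&+4c_2(1+w)(4+68w)\kappa_{13}-c_1(1+128w)\kappa_4
+16c_2(1+w)^2\kappa_{114}(N-1)\\
&-c_1(6+24w)\kappa_{24}(N-1)+\kappa_{44}(N-2)+2\kappa_6(N-1).
\end{align*}

Away from the horizon, replacing the frequency sum by an integral does not
change the small-$s$ expansion. With the weight $\omega^{2j}$, that integral
acts as the linear map
$\langle w^h\rangle_j=(\frac12)_{j+h}/(N-\frac12)_h$. Multiplying by
$(r/\rho)^{2N}(1-\epsilon^2)^{-1}$ and using $x=4\epsilon/(1+\epsilon)^2$, we
arrive at
\begin{align}
P^N_{j0}={}&\frac{x^2}{16}\langle F_2\rangle_j
+\frac{x^3}{64}\big\langle F_3+(4N+4)F_2\big\rangle_j\nonumber\\
&+\frac{x^4}{256}\big\langle F_4+(4N+6)F_3+(2N+3)(4N+5)F_2\big\rangle_j
+O(x^5).
\label{weak}
\end{align}
For $N\le4$ this determines $[a_N]$ completely:
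\begin{equation}
P^2_{00}=\tfrac1{15}x^2,\qquad
P^3_{00}=\tfrac9{28}x^2-\tfrac{97}{252}x^3,\qquad
P^4_{00}=\tfrac85x^2-\tfrac{30}7x^3+\tfrac{1454}{525}x^4.
\label{low}
\end{equation}

\subsection{The general term}

For every $N\ge3$, Eq.~(\ref{weak}) gives the following closed forms. The two
formulas for $P^N_{00}$ hold for $N=2$ as well.
\begin{align}
P^N_{00;2}&=\frac{N!\,N(N-1)}{4(N+1)(2N+1)},\qquad
P^N_{10;2}=\frac{N!\,(N-1)(N-2)}{8(N+1)(2N+1)},\nonumber\\
P^N_{00;3}&=\frac{N!}{16}\bigg[\frac{4N^2+12N+23}{N+1}O_N
-\frac{16(N+2)(N^2+N+3)}{(2N+3)^2}H_{2N+2}
+\frac{6N^2-17N-7}{2N+1}\bigg],\nonumber\\
P^N_{10;3}&=\frac{N!}{32}\bigg[\frac{4N^3+40N^2+107N-1}{N(N+1)}O_N
-\frac{16(N+3)(N^2+3N+11)}{(2N+3)^2}H_{2N+2}\nonumber\\
&\hspace{4em}+\frac{6N^3-55N^2-12N+1}{N(2N+1)}\bigg].
\label{closed}
\end{align}
By (\ref{Theta}) these fix $\Theta_t$ and the trace through $x^3$. The other
two components follow from the conservation law
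\begin{equation}
\Theta_\theta=-(N-1)\Theta_r-\frac x2\frac{d\Theta_r}{dx}
+\frac{x}{4f}(\Theta_r-\Theta_t).
\label{cons}
\end{equation}
In particular, for every $n\ge1$ and $N=n+2$,
\begin{align}
\Theta_t&=\frac{n(n+1)(n+1)!}{2}
\bigg[\eta-\frac{2N^2+1}{12(N+1)(2N+1)}\bigg]x^2+O(x^3),\nonumber\\
\Theta_r&=\frac{n(n+1)(n+1)!}{2}
\bigg[\frac1{12(N+1)}-\frac{2\eta}{2N-1}\bigg]x^2+O(x^3),\qquad
\Theta_\theta=-N\Theta_r+O(x^3).
\label{tail}
\end{align}

We can now show that \emph{for any $m>0$ and any $\xi$, each diagonal
component of $\sum_nT^{(n)b}_a$ diverges at almost every $r>2M$}.

Suppose that the terms of one component were bounded at each point of a set
of positive measure. They would then be uniformly bounded on some set
$E\subset(0,1)$ of values of $x$, with $|E|>0$ and $\inf E>0$. On $E$ we would
have $(n-1)!\,|\Theta_a|\le C^n$ for some $C$. A real polynomial $P$ of
degree $d$ obeys the Remez and Markov inequalities~\cite{BE},
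\[
\max_{[0,1]}|P|\le(4/|E|)^d\sup_E|P|,\qquad
|P''(0)|\le4d^4\max_{[0,1]}|P|.
\]
Since $d\le n+2$, the $x^2$ coefficient of $(n-1)!\,\Theta_a$ would grow at
most exponentially. By (\ref{tail}), however, it equals $(n-1)!\,(n+1)!$ times
a rational function of $n$, and for no $\eta$ does that function vanish
identically. This contradiction proves the claim.

\subsection{The horizon values and a sum rule}

In this subsection $2M=1$. Only the mode $\omega=0$ contributes when one
point lies on the horizon~\cite{Can}. Let $z=r-1$, and let $\psi$ be the
decaying static solution with $\psi\simeq-\ln z$ at $z=0$. The Green function
is then $(16\pi^2)^{-1}\sum(2l+1)P_l(\cos\gamma)\,\psi$.

Put $I_j=\int_0^\infty z^j\psi^2dz$. By Green's identity, the
$\lambda$-derivative of the finite part of $\psi$ at $z=0$ is $-I_0$. As in
hypervirial perturbation theory~\cite{SD}, we multiply (\ref{App}), with
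$g=\psi^2$, by $z^j$ and integrate by parts. A boundary term survives only
for $j=0$, where it equals $2$. Set $L=\lambda+m^2$ and $u=m^2/L$. Since
$I_j=O(L^{-j-1})$, iteration gives $I_j\sim\sum_{n\ge j}L^{-n-1}I_j^n(u)$,
with $I_0^0=1$ and
\begin{align}
(4j+2)I_j^n={}&-4(j+1)(1+2u)I^n_{j+1}-6(2j+3)uI^n_{j+2}-4(j+2)uI^n_{j+3}
\nonumber\\
&+j^3I^{n-1}_{j-1}+j(j+1)\big[(2j+1)I_j^{n-1}+(j+2)I^{n-1}_{j+1}\big].
\end{align}
Working downwards from $j=n$, one finds
\begin{align*}
I_0^1&=-(1+2u)/3,\qquad I_0^2=(2+28u^2)/15,\qquad
I_0^3=-(8+48u-540u^2+1240u^3)/105,\\
I_0^4&=(8+2088u^2-11760u^3+14224u^4)/105,\\
I_0^5&=-(160+864u-80304u^2+1096704u^3-3408048u^4+2861600u^5)/1155,\\
I_0^6&=(6112+24192u+4095360u^2-114970752u^3+731145120u^4\\
&\qquad-1532488320u^5+995791808u^6)/15015 .
\end{align*}

Integrate over $\lambda$ and invert the Laplace transform in $m^2$. The
monomial $u^a$ in $I_0^n$, whose coefficient we call $I^n_{0;a}$, then
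contributes $\partial_s^a(s^{n+a-1}e^{-s\lambda})/(n+a)!$. The sum over $l$
follows from $\sum(2l+1)e^{-s\lambda}\sim\sum e_hs^{h-1}$, where
$e_h=1,\frac13,\frac1{15},\frac4{315},\frac1{315},\frac4{3465},
\frac{382}{675675},\dots$. For $k\le N-2$ the result is
\begin{equation}
P^N_{0k}(1)=\sum_{n+h=N}e_h(1-h)_k\sum_aI^n_{0;a}\frac{(N-1-k)_a}{(n+a)!}.
\label{hor}
\end{equation}
In particular,
\begin{gather}
P^5_{00}(1)=-\tfrac{44}{315},\qquad P^5_{01}(1)=-\tfrac{152}{5775},\nonumber\\
P^6_{00}(1)=\tfrac{1366298}{4729725},\qquad
P^6_{01}(1)=\tfrac{784}{19305},\qquad P^6_{02}(1)=-\tfrac{7648}{675675}.
\label{horval}
\end{gather}

One more condition is needed for $N=6$. On the diagonal,
$K=\sum(2l+1)K_2/4\pi r^2$, where $K_2\sim(4\pi s)^{-1}\sum b_ns^n$ is the
heat kernel of $-\Box_2+\lambda x^2+x^3$ on the $(\tau,r)$ surface. By
Duhamel's formula, $\partial_\lambda K_2+sx^2K_2$ is, order by order, the
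divergence of a local vector field.

Multiply this combination by $(2l+1)\lambda^k$, sum over $l$ using
(\ref{EM}), and integrate over $r$. The flux vanishes at the horizon by
regularity. At order $s^{N-k-1}$ it is $O(r^{2k-2N+1})$ at infinity, by
dimensional analysis. Hence, for $N>k$,
\begin{equation}
\int_0^1x^{2N-2k-2}\big(P^N_{0k}-kP^N_{0,k-1}\big)dx
=\mathcal B[\lambda^kZ_{N-k}],\qquad Z_n(\lambda)=\int_1^\infty b_n\,dr.
\label{sum}
\end{equation}

We need $Z_4$. Gilkey's formula for the third coefficient~\cite{Gil},
evaluated in two dimensions, gives
\[
b_3=-\tfrac16\lambda^3x^6+\lambda^2\big(\tfrac43x^6-2x^7\big)
-\lambda\big(2x^6-\tfrac{44}5x^7+\tfrac{39}5x^8\big)
-\tfrac{24}7x^7+\tfrac{1557}{140}x^8-\tfrac{10373}{1260}x^9 .
\]
Duhamel's formula also gives $\partial_\lambda Z_4=-\int_0^1b_3\,dx$. The
integration constant follows from (\ref{sum}) with $(N,k)=(4,0)$ and from
(\ref{low}). Thus
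\[
Z_4=\tfrac1{168}\lambda^4+\tfrac5{252}\lambda^3+\tfrac{11}{420}\lambda^2
+\tfrac{29}{1800}\lambda+\tfrac{181}{46200},
\]
and the case $(N,k)=(6,2)$ reads
\begin{equation}
\int_0^1x^6\big(P^6_{02}-2P^6_{01}\big)dx=\frac{30419}{31531500}.
\label{sum6}
\end{equation}

\subsection{The terms of order $m^{-6}$ and $m^{-8}$}

For $N=5$, Eq.~(\ref{weak}) gives $P_{00}$ and $P_{10}$ through $x^4$, and
(\ref{rec}) with $j=k=0$ gives $P_{01}$ through $x^4$. The horizon values
(\ref{horval}) complete $P_{00}$ and $P_{01}$. Equation (\ref{rec}) with
$i=5,6$ then completes $P_{10}$. The coefficients, multiplied by $138600$,
are
\[
\begin{array}{c|rrrrr}
&x^2&x^3&x^4&x^5&x^6\\ \hline
P^5_{00}&1260000&-5518200&7731204&-3492364&\\
P^5_{10}&378000&-2579040&5960151&-5736786&1977675\\
P^5_{01}&-184800&658704&-741744&264192&
\end{array}
\]

For $N=6$ we use the common denominator $d=302702400$. Equation (\ref{weak})
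gives $P_{00}$, $P_{10}$ and $P_{20}$ through $x^4$. The last of these is
\[
d\,P^6_{20}=6286896000\,x^2-68298240960\,x^3
+\tfrac{574351188075}{2}\,x^4+O(x^5).
\]
Equation (\ref{rec}) with $(j,k)=(0,0),(1,0),(0,1)$ gives, in turn, $P_{01}$,
$P_{11}$ and $P_{02}$ through $x^4$.

Put $y_k=d\,P^6_{0k;5}$. The horizon values express each $P^6_{0k;6}$ through
$y_k$. Equation (\ref{rec}) with $(j,k)=(0,0),(0,1)$ and $i=5,6,7$ then
expresses the rest of $P_{10}$ and $P_{11}$ through the $y_k$. The conditions
$P_{10}(1)=0$, $P_{11}(1)=0$ and (\ref{sum6}) become, respectively,
\[
y_0+\tfrac{11}{60}y_1=-239230490913,\qquad
13y_1+3y_2=239770117332,\qquad
y_2-2y_1=-51979190976 .
\]
This system has a unique solution. The resulting coefficients, multiplied by
$d$, are
{\small
\[
\begin{array}{c|rrrrr}
&P^6_{00}&P^6_{10}&P^6_{01}&P^6_{11}&P^6_{02}\\ \hline
x^2&17962560000&5987520000&-2358720000&-1687392000&1665216000\\
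x^3&-112451466240&-53480905920&12906995520&11314172160&-8027064576\\
x^4&252554894010&173657279277&-25145023134&-29453987835&13944391956\\
x^5&-243048723012&-264543742071&20826720540&37297980657&-10325749896\\
x^6&85070178314&192338438671&-6217679806&-23032949329&2739780212\\
x^7&&-53958589957&&5562176347&
\end{array}
\]}
The first column gives $r^{12}[a_6]$.

Substitution in (\ref{Theta}) yields the main result. The tensor is given by
(\ref{Tn}), with $\Theta_a=C_a+\eta D_a$ and $D_a$ as in (\ref{D}). At order
$m^{-6}$,
\begin{align}
46200\,C_t&=-428400x^2+1758920x^3-2332435x^4+1004151x^5,\nonumber\\
46200\,C_r&=92400x^2-349888x^3+418615x^4-158891x^5,\label{T3}\\
46200\,C_\theta&=-462000x^2+2054584x^3-2908692x^4+1323552x^5.\nonumber
\end{align}
At order $m^{-8}$,
\begin{align}
302702400\,C_t={}&-24282720000x^2+144953268480x^3-312709364739x^4\nonumber\\
&+290584920246x^5-98587869563x^6,\nonumber\\
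302702400\,C_r={}&4324320000x^2-24212423040x^3+48248529657x^4\nonumber\\
&-40815025026x^5+12412832833x^6,\label{T4}\\
302702400\,C_\theta={}&-25945920000x^2+164532509760x^3-372879370479x^4
\nonumber\\
&+361212498414x^5-127052838263x^6.\nonumber
\end{align}
Both tensors satisfy (\ref{cons}). On the horizon,
\[
\Theta_t=\Theta_r=\tfrac{559}{11550}-\tfrac{183}{175}\eta\quad(n=3),\qquad
\Theta_t=\Theta_r=-\tfrac{5220697}{37837800}+\tfrac{63767}{23100}\eta
\quad(n=4).
\]
Hence $(\Theta_t-\Theta_r)/f$ is a polynomial, and the tensors are finite in
a freely falling frame.

Several relations were not used in the derivation and serve as checks.
\begin{enumerate}
\item For $n=1,2$ the formulas above reproduce the tensors of
Refs.~\cite{FZ,MT}, and (\ref{hor}) agrees with (\ref{low}).
\item For $N=5$, the condition $P^5_{10}(1)=0$ and the sum rule with $k=1$
both hold.
\item For $N=6$, completing $P^6_{20}$ by (\ref{rec}) gives $P^6_{20}(1)=0$
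exactly.
\item Carrying (\ref{weak}), (\ref{rec}) and (\ref{hor}) on to $j+k=3$ allows
a test of the sum rule with $(N,k)=(6,3)$. We did this in decimal arithmetic,
and both sides equal $-0.007069$.
\end{enumerate}

\section{The back reaction problem}

Following York~\cite{York} and Ref.~\cite{MT}, we solve $G_a^b=8\pi T_a^b$ to
first order in $\hbar$. The renormalized cosmological constant and quadratic
couplings are set to zero. Write
\[
ds^2=-e^{2\chi}\Big(1-\frac{2\mu}r\Big)dt^2
+\Big(1-\frac{2\mu}r\Big)^{-1}dr^2+r^2d\Omega^2,\qquad
\mu(\infty)=M,\quad\chi(\infty)=0 .
\]
The field equations are $\mu'=-4\pi r^2T_t^t$ and
$\chi'=4\pi r(T_r^r-T_t^t)/f$. At order $n$, let $\Theta_{t;i}$ and $h_i$ be
the coefficients of $x^i$ in $\Theta_t$ and in $(\Theta_t-\Theta_r)/f$. Then,
as asymptotic series,
\begin{equation}
\mu=M+\sum_{n,i}\frac{(n-1)!}{4\pi m^{2n}r^{2n+1}}
\frac{\Theta_{t;i}\,x^i}{2n+1+i},\qquad
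\chi=\sum_{n,i}\frac{(n-1)!}{4\pi m^{2n}r^{2n+2}}\frac{h_i\,x^i}{2n+2+i}.
\end{equation}
Together with (\ref{D}), (\ref{T3}) and (\ref{T4}), this extends the
corrected metric to order $m^{-8}$. The horizon lies at $r_+=2\mu(2M)$.

The surface gravity is $e^\chi(1-2\mu')/2r$ evaluated at $r_+$, so
\[
\frac{\delta T_H}{T_H}=\chi(2M)+32\pi M^2T_t^t(2M)-\frac{\mu(2M)-M}{M}.
\]
With $Y=(T_t^t-T_r^r)/f$, the conservation law can be written as
$T_a^a=r(T_r^r)'+4T_r^r+(1-\frac32x)Y$. Multiply by $r^2$, integrate, and use
$T_t^t=T_r^r$ on the horizon. Comparison with the preceding formula gives
\begin{equation}
\frac{\delta T_H}{T_H}=-\frac{4\pi}M\int_{2M}^\infty r^2T_a^a\,dr .
\end{equation}

In the trace (\ref{Theta}) the coupling multiplies $\Box A$, which integrates
to zero. At fixed total mass the temperature is therefore independent of
$\xi$ at every order. Reference~\cite{MT} observed this for $n\le2$. With
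$\nu=(2Mm)^{-2}$,
\begin{equation}
T_H=\frac1{8\pi M}\bigg[1+\frac1{8\pi M^2}\sum_{n\ge1}n!\,J_{n+2}\,\nu^n\bigg],
\qquad J_N=\int_0^1x^{2N-4}P^N_{00}\,dx .
\end{equation}
Inserting the polynomials found above, we obtain
\begin{equation}
T_H=\frac1{8\pi M}\bigg[1+\frac1{8\pi M^2}\Big(\frac{\nu}{7560}
+\frac{11\,\nu^2}{9450}-\frac{449\,\nu^3}{762300}
+\frac{17859577\,\nu^4}{8608099500}+O(\nu^5)\Big)\bigg].
\end{equation}
The first two corrections agree with the Euclidean period found in
Ref.~\cite{MT}. The third has the opposite sign. The first law gives the
entropy, up to a constant, as
$S=4\pi M^2+\frac12\sum_{n\ge1}(n-1)!\,J_{n+2}\,\nu^n$.

\section{Final remarks}

Equations (\ref{D}), (\ref{T3}) and (\ref{T4}) carry the Schwarzschild
stress-energy tensor two orders beyond Ref.~\cite{MT}, and one order beyond
the general calculation reported in Ref.~\cite{MT2}. Equations (\ref{closed})
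and (\ref{tail}) give the first two coefficients of every further term. For
$n\ge5$ we have not evaluated the remaining coefficients. Because the series
diverges, it must be truncated or resummed, and we have not estimated the
truncation error.

Two extensions suggest themselves. The third-order radial identity has a
direct counterpart for charged black holes, so a similar calculation should
be possible there. It would also be useful to find the large-order behavior
at fixed $r$, which would determine the best point at which to truncate the
series.

\end{document}
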